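\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\MM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lam}{\Lambda}
\newcommand{\Oc}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\newcommand{\dih}[2]{DIH_{#1}(#2)}
\newcommand{\Weyl}{\mathit{Weyl}}
\newcommand{\Alt}{\mathit{Alt}}
\newcommand{\Sym}{\mathit{Sym}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\begin{center}
{\Large\bf A shorter moonshine path for the $3A$ and $6A$ nodes}
\end{center}
\begin{center}
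Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Griess and Lam classified the triples $(x,y,z)$ in the Monster with $x,y\in 2A$, $xy\in 3A\cup 6A$ and $z\in 2B\cap C(x,y)$, and described their centralizers. We give a short proof of their four main theorems. The new step is a rigidity property of the Leech lattice: once an $EE_8$-sublattice $M$ and an $AA_2$-sublattice $F$ of $M$ are given, a $\dih{6}{14}$-pair $(M,N)$ with $M\cap N=F$ is determined by one minimal vector. It follows that all the relevant lattice stabilizers act faithfully on $M$ and can be read off from the rotation subgroup of the Weyl group of $E_8$. Neither the classification of $EE_8$-pairs nor the Coxeter-Todd lattice is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The product of two $2A$-involutions $x,y$ of the Monster $\MM$ lies in one of nine conjugacy classes \cite{Co}. McKay matched these classes with the nodes of the extended $E_8$-diagram. Glauberman and Norton \cite{GN} then brought in a suitable $2B$-involution $z$ commuting with $x$ and $y$. They observed that $C_\MM(x,y,z)$ tends to have a quotient resembling ``half'' of the Weyl group of the diagram which remains when the node of $xy$ is deleted.

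Lam and Shimakura \cite{LS} accounted for the $1A$-node by means of a sublattice $M\cong EE_8$ of the Leech lattice $\Lam$. Griess and Lam used pairs of such sublattices for the nodes $3C$ \cite{GL3C}, $5A$ \cite{GL5A}, and $3A$, $6A$ \cite{GL}. The present article gives a simpler proof of the four main theorems of \cite{GL}. It does not treat the isometry groups of $M+N$ and $\ann_\Lam(M+N)$, which are also computed in \cite{GL} but do not enter those theorems.

\subsection{About the proof}

The passage from $\MM$ to $\Lam$ is that of \cite{LS,GL3C,GL}. The involutions $x,y$ correspond to Ising vectors supported on $EE_8$-sublattices $M,N$, and signs are adjusted by elements of $O_2(C_\MM(z))$. We carry out this step once for all cases in Section \ref{sec:ising}.

Most of the work in \cite{GL} is on the lattice side. It draws on the classification of rootless $EE_8$-pairs \cite{GLEE}, the Coxeter-Todd lattice and its isometry group, the centralizer in $O(\Lam)$ of an element of order $3$, and a list of the $EE_8$-sublattices of $\dih{12}{16}$. We replace these by two observations. Fix $M$, fix $F\cong AA_2$ in $M$, and fix a norm $4$ vector $\alpha\in M$ orthogonal to $F$.

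\begin{enumerate}
\item The group which fixes $M$ pointwise acts regularly on the $512$ minimal vectors of $\Lam$ whose projection to $M$ is $-\alpha/2$ (Lemma \ref{regular}).
\item If $M+N=\dih{6}{14}$ and $M\cap N=F$, then $t_Mt_N\alpha$ is one of these vectors, and it determines $N$ (Lemma \ref{rigid}). The reason is that $6$ is not the sum of two nonzero norms in $\Lam$.
\end{enumerate}

Thus the pair $(M,N)$ is unique up to $O(\Lam)$, and its stabilizer is isomorphic to the stabilizer of $A_2$ in the rotation subgroup of $\Weyl(E_8)$. This produces both the diagram $A_2+E_6$ and the ``half''. The two $6A$-orbits are then found inside this one group.

Letting a centralizer act on $M$ is the idea used for the $1A$-node in \cite{LS}. Ruling out a configuration by exhibiting a root is a basic device of \cite{GLEE}, and formula \eqref{split} below is essentially the tensor product description in \cite[Section 3]{GLEE}. The results which we quote are listed in Section \ref{sec:prelim}. They include no lemma of \cite{GL} or \cite{GLEE}. We also use nothing about the Fischer groups which occur in $C_\MM(x,y)$, whose tables of involution centralizers would give another way to count the orbits.

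\subsection{Statements of main results}

By a \emph{$3A$-triple} we mean $(x,y,z)$ with $x,y\in 2A$, $xy\in 3A$ and $z\in 2B\cap C_\MM(x,y)$. A \emph{$6A$-triple} is defined in the same way. We write $\pi$ for the natural map from $C_\MM(z)$ onto $O(\Lam)/\la\pm1\ra$. In Main Theorems 1, 3 and 4, the triple is taken to be the stated representative of its orbit.

\begin{mthm}[Theorem \ref{thm3A}]
The $3A$-triples form one orbit under $\MM$. A representative is $(\tau_{e_M},\tau_{e_N},z)$, where $M+N=\dih{6}{14}$. Put $G=C_{O(\Lam)}(t_M,t_N)$. Then $O_2(G)=\la\pm1\ra$, and $\pi$ maps $C_\MM(x,y,z)$ onto
\[
G/O_2(G)\cong(\Weyl(A_2)\times\Weyl(E_6))^+\cong(3\times PSU(4,2)).2,
\]
the rotation half of the Weyl group of type $A_2+E_6$.
\end{mthm}

\begin{mthm}[Theorems \ref{thm6A1} and \ref{thm6A2}]
The $6A$-triples form two orbits under $\MM$.

\medskip
\noindent{\bf Orbit $6A.1$} consists of those with $(xy)^3\in O_2(C_\MM(z))$. A representative is $(\tau_{e_M},\tau_{\varphi_{\alpha/2}(e_N)},z)$, where $M+N=\dih{6}{14}$ and $\alpha\in M\cap N$ has norm $4$.

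\medskip
\noindent{\bf Orbit $6A.2$} consists of those with $(xy)^3\notin O_2(C_\MM(z))$. A representative is $(\tau_{e_M},\tau_{e_N},z)$, where $M+N=\dih{12}{16}$.
\end{mthm}

Let $K$ be the kernel of $\pi$ on $C_\MM(x,y,z)$. The last two theorems refer to the sequence
\begin{equation}\label{exact}
1\to\la z\ra\to K\to\{\varphi_\beta\mid\beta\in\Lam,\ \la\beta,M+N\ra\subset2\ZZ\}\to1.
\end{equation}

\begin{mthm}[Theorem \ref{thm6A1}]
For the orbit $6A.1$, put $H=C_{\Stab_{O(\Lam)}(\ZZ\alpha)}(t_M,t_N)$. Then $O_2(H)=\la\pm1\ra$, and $\pi$ maps $C_\MM(x,y,z)$ onto
\[
H/O_2(H)\cong\Weyl(E_6)\cong PSU(4,2).2.
\]
The kernel $K$ has order $2^{11}$, and \eqref{exact} is exact.
\end{mthm}

\begin{mthm}[Theorem \ref{thm6A2}]
For the orbit $6A.2$, $\pi$ maps $C_\MM(x,y,z)$ onto
\[
C_{O(\Lam)}(t_M,t_N)/\la\pm1\ra\cong(3\times2.(\Alt_4\times\Alt_4).2).2.
\]
The kernel $K$ has order $2^9$, and \eqref{exact} is exact. The group $C_{O(\Lam)}(t_M,t_N)$ is isomorphic to a subgroup of index $2$ in $2\times Dih_6\times O^+(4,3)$.
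\end{mthm}

The proofs also show that $O(\Lam)$ is transitive on the ordered pairs $(M,N)$ of each of the two types.

\begin{center}
{\bf\large Notation and Terminology}

\medskip
\begin{tabular}{|c|p{10cm}|}
\hline
{\bf Notation}&{\bf Explanation}\\ \hline\hline
$AA_2$, $EE_6$, $EE_8$&the root lattices $A_2$, $E_6$, $E_8$ scaled by $\sqrt2$\\ \hline
$\ann_L(X)$&the vectors of $L$ orthogonal to $X$\\ \hline
$\dih{n}{k}$&the sum of $EE_8$-lattices $M,N$ for which $\la t_M,t_N\ra$ is dihedral of order $n$ and $\rank(M+N)=k$\\ \hline
$e_M$, $e_N$&Ising vectors whose signs agree on $M\cap N$ (Notation \ref{datum})\\ \hline
$L(4)$&the vectors of $L$ of norm $4$; the norm of $v$ is $|v|^2=\la v,v\ra$\\ \hline
$P_M$, $t_M$&the orthogonal projection to the span of $M$, and $1-2P_M$\\ \hline
$\tau_e$&the Miyamoto involution of an Ising vector $e$\\ \hline
$X^+$&the elements of determinant $1$ in a group $X$ of isometries\\ \hline
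\end{tabular}
\end{center}

\section{Preliminary}\label{sec:prelim}

We use the following standard facts about $\Lam$. See \cite[Chapters 10, 11]{CS} and the entry for $Co_1$ in \cite{Atlas}.

\begin{itemize}
\item[(L1)] The $EE_8$-sublattices $M$ of $\Lam$ are direct summands and form one orbit under $O(\Lam)$. The $t_M$ are precisely the involutions of trace $8$, and $|C_{O(\Lam)}(t_M)|=2^8|\Weyl(E_8)|$. An element of order $3$ in $O(\Lam)$ has trace $-12$, $-3$, $0$ or $6$.

\item[(L2)] In the usual coordinates, with an orthogonal basis $v_1,\dots,v_{24}$ of norm $2$ vectors, $\Lam(4)$ consists of the vectors $\pm v_i\pm v_j$, the vectors $\frac12\sum\pm v_i$ supported on an octad with an even number of minus signs, and certain vectors with no zero coordinate. The stabilizer of $2v_1$ lies in the monomial group $2^{12}{:}M_{24}$.

\item[(L3)] Let $\Oc$ be an octad. There are $32$ Golay words disjoint from $\Oc$, and $16$ octads meeting $\Oc$ in exactly a given pair of points. The stabilizer of $\Oc$ in $M_{24}$ induces $\Alt_8$ on $\Oc$. The kernel is $2^4$, and it acts regularly on the other $16$ points.
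\end{itemize}

We also use two facts about Weyl groups. See \cite{Ca}, \cite[Chapter 13]{Ca2} and \cite{Atlas}.

\begin{itemize}
\item[(W1)] $O(E_8)=\Weyl(E_8)$ is transitive on $A_2$-sublattices. The annihilator of such a sublattice is $E_6$, its pointwise stabilizer is $\Weyl(E_6)$, and its stabilizer is $\la-1\ra\times\Weyl(A_2)\times\Weyl(E_6)$. Also $\Weyl(E_6)^+\cong PSU(4,2)$ and $O_2(\Weyl(E_6))=1$.

\item[(W2)] The involutions of trace $-2$ in $\Weyl(E_6)$ form one class, that of the longest element. The centralizer of such an involution contains reflections and is isomorphic to $\Weyl(F_4)\cong O^+(4,3)$. Its commutator subgroup has index $4$ and shape $2.(\Alt_4\times\Alt_4)$.
\end{itemize}

From now on, $M$ and $N$ denote $EE_8$-sublattices of $\Lam$, and $h:=t_Mt_N$. Clearly $M\cap N=M\cap\Fix(h)$. Moreover
\begin{equation}\label{notminus}
h^3\ne-1,
\end{equation}
for otherwise $t_Mt_Nt_M=-t_Nt_Mt_N$, and the two sides have traces $8$ and $-8$.

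\begin{lem}\label{order3}
Let $g\in O(\Lam)$ have order $3$ and be inverted by $t_M$. Put $F:=M\cap\Fix(g)$. Then $t_Mg=t_{gM}$, and either $\tr g=0$ and $F=0$, or $\tr g=6$ and $F\cong AA_2$.

For $\lambda\in M$, let $\lambda'$ and $\lambda''$ be its components in the spans of $F$ and $\ann_M(F)$. Put $\sigma:=\frac12(g-g^{-1})$. Then for $\lambda,\mu\in M$,
\begin{equation}\label{split}
g^{\pm1}\lambda=\lambda'-\tfrac12\lambda''\pm\sigma\lambda,\qquad
\sigma\lambda\perp M,\qquad
\la\sigma\lambda,\sigma\mu\ra=\tfrac34\la\lambda'',\mu''\ra.
\end{equation}
\end{lem}

\begin{proof}
We have $t_Mg=gt_Mg^{-1}=t_{gM}$, and likewise for $g^{-1}$. The projection $p:=\frac13(1+g+g^{-1})$ commutes with $t_M$, so
\[
\rank F=\tr(P_Mp)=\tfrac12(\tr p-8)=\tfrac13\tr g.
\]
By (L1), $\tr g$ is $0$ or $6$.

Suppose it is $6$, and rescale so that $M=E_8$. As $F$ is a direct summand of this unimodular lattice, $pM$ is the dual of $F$. Since $3pM\subset F$, we have $\det F\in\{1,3,9\}$. An even lattice of rank $2$ has determinant $0$ or $3$ modulo $4$. Hence $\det F=3$, and the rescaled $F$ is $A_2$.

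Finally, $(g+g^{-1})\lambda=3p\lambda-\lambda=2\lambda'-\lambda''$, which gives the first formula. The second holds because $t_M$ anticommutes with $\sigma$. The third follows by expanding $\la g\lambda,g\mu\ra=\la\lambda,\mu\ra$.
\end{proof}

In particular, $M+N=\dih{6}{14}$ if and only if $h$ has order $3$ and trace $6$.

\begin{de}
The pair $(M,N)$ is \emph{admissible} if $h^2$ has order $3$ and trace $6$.
\end{de}

\begin{lem}\label{mod2}
Let bars denote images in $\Lam/2\Lam$. If $(M,N)$ is admissible, then $\overline M\cap\overline N=\overline{M\cap N}$.
\end{lem}

\begin{proof}
Let $\lambda\in M$ and $\mu\in N$ have the same nonzero image. This image is fixed by $t_M$ and $t_N$, hence by $g:=h^2$. So we may replace $\lambda$ by $(1+g+g^{-1})\lambda$, which lies in $M\cap\Fix(g)\cong AA_2$. Every nonzero class of $AA_2$ modulo $2AA_2$ contains a norm $4$ vector, so we may assume $|\lambda|^2=4$. Similarly we may assume $|\mu|^2=4$. The vectors $\frac12(\lambda\pm\mu)\in\Lam$ then have norms with sum $4$. One of them is therefore $0$, and $\lambda=\pm\mu\in M\cap N$.
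\end{proof}

\subsection{Conformal vectors and the Monster}\label{sec:ising}

Let $V^\natural=V_\Lam^+\oplus V_\Lam^{T,+}$ be the Moonshine VOA \cite{FLM}. Since $2B$ is a single class, we may always take $z$ to be the involution which is $1$ on the first summand and $-1$ on the second. Put $C:=C_\MM(z)$ and $Q:=O_2(C)$. An \emph{Ising vector} is a simple conformal vector of central charge $1/2$. A \emph{character} of a lattice will mean a homomorphism to $\{\pm1\}$.

Let $\hat\Lam$ be the double cover of $\Lam$ used to construct $V_\Lam$, regarded as a subset of the twisted group algebra. Inner products in $M$ are even, so the preimage of $M$ in $\hat\Lam$ is abelian. Hence there are homomorphic sections $s:M\to\hat\Lam$, and any two differ by a character of $M$. Each gives an Ising vector \cite{DLMN}
\[
e(M,s):=\frac1{16}\omega_M+\frac1{32}\sum_{\alpha\in M(4)}s(\alpha)\ \in V_\Lam^+,
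\]
where $\omega_M$ is the Virasoro element of $V_M$. This vector determines $M$ and $s$. For $\beta$ in the dual of $M$, the map $\varphi_\beta$ multiplies $s$ by the character $(-1)^{\la\beta,\cdot\ra}$. For $\beta\in\Lam$, the same signs define an automorphism $\varphi_\beta$ of $V_\Lam^+$. We quote three facts.

\begin{itemize}
\item[(M1)] \cite{FLM,LS} The group $C$ acts on $V_\Lam^+$ with kernel $\la z\ra$. It induces the same automorphisms as the group of all lifts to $\hat\Lam$ of isometries of $\Lam$. The resulting map $\pi:C\to O(\Lam)/\la\pm1\ra$ is onto with kernel $Q$, and $Q/\la z\ra=\{\varphi_\beta\mid\beta\in\Lam\}\cong\Lam/2\Lam$.

\item[(M2)] \cite{Co,Mi,Ho}; see also \cite{LYY}. The map $e\mapsto\tau_e$ is an $\MM$-equivariant bijection from the Ising vectors of $V^\natural$ to $2A$. A product $\tau_e\tau_f$ has order at most $6$. It lies in $3A$ exactly when $2^{10}\la e,f\ra=13$, and in $6A$ exactly when $2^{10}\la e,f\ra=5$. If it has order $6$, then it lies in $6A$ and its square lies in $3A$.

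\item[(M3)] \cite[Sections 4.2, 5.1]{LS} If $e\in V_\Lam^+$ is an Ising vector, then either $\tau_e\in Q$ or $e$ has the form $e(M,s)$. For $e=e(M,s)$ we have $\pi(\tau_e)=\pm t_M$.
\end{itemize}

\begin{nota}\label{datum}
The \emph{datum} of a pair $e=e(M,s)$, $f=e(N,s')$ is $(M,N,\vep)$, where $\vep$ is the character $s/s'$ of $M\cap N$. Every $\vep$ occurs, because $M\cap N$ is a direct summand of $N$. By (M1), the datum is equivariant with respect to $\pi$; note that $-1$ fixes every datum. The symbols $e_M,e_N$, which depend on a choice of sections, will denote a pair with $\vep=1$.
\end{nota}

Let $(x,y,z)$ be a $3A$- or $6A$-triple, with $x=\tau_e$ and $y=\tau_f$. By (M2), $z$ fixes $e$ and $f$, and $C_\MM(x,y,z)$ is the stabilizer of $(e,f)$ in $C$. Neither $x$ nor $y$ lies in $Q$, since $\la x,y\ra$ is not a $2$-group. So by (M3) the triple has a datum $(M,N,\vep)$, and $\pi(xy)=\pm h$.

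\begin{lem}\label{inner}
If $(e,f)$ has datum $(M,N,\vep)$, then
\[
2^{10}\la e,f\ra=8+\tr(P_Mh)+\Sigma,\qquad\text{where }\ \Sigma:=\sum_{\alpha\in(M\cap N)(4)}\vep(\alpha).
\]
Moreover, $\tr(P_Mh)=\frac12(\tr h-8)$.
\end{lem}

\begin{proof}
We have $\la\omega_M,\omega_N\ra=\frac12\tr(P_MP_N)$. The vectors $s(\alpha)+s(-\alpha)$ have norm $2$. They are orthogonal to $\omega_M$ and $\omega_N$, and to each other for distinct pairs $\pm\alpha$. Hence $2^{10}\la e,f\ra=2\tr(P_MP_N)+\Sigma$. Now use $2P_MP_N=P_M(1-t_Mh)=P_M+P_Mh$ and $2P_Mh=h-t_N$.
\end{proof}

If $M\cap N\cong AA_2$, then $\Sigma=6$ for $\vep=1$, and $\Sigma=-2$ for each of the other three characters.

\begin{prop}\label{lift}
Let $(M,N)$ be admissible and let $\vep$ be a character of $M\cap N$.
\begin{enumerate}
\item The pairs $(e,f)$ with datum $(M,N,\vep)$ form one $Q$-orbit. Hence pairs whose data are $O(\Lam)$-conjugate to $(M,N,\vep)$ form one $C$-orbit.
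\item If $(e,f)$ has datum $(M,N,\vep)$, then $\pi$ maps $C_\MM(\tau_e,\tau_f,z)$ onto $\Stab_{O(\Lam)}(M,N,\vep)/\la\pm1\ra$. The kernel $K$ has order $2^{9+\rank(M\cap N)}$, and \eqref{exact} is exact.
\end{enumerate}
\end{prop}

\begin{proof}
Two pairs with this datum differ by a character of $M$ and a character of $N$ which agree on $M\cap N$. As $M$ and $N$ are direct summands, these are characters of $\overline M$ and $\overline N$. By Lemma \ref{mod2} they agree on $\overline M\cap\overline N$, so they have a common extension to $\Lam/2\Lam$. The extension is $(-1)^{\la\beta,\cdot\ra}$ for some $\beta\in\Lam$, and $\varphi_\beta$ takes one pair to the other. This proves 1.

By 1, any element of $C$ which fixes the datum can be corrected by an element of $Q$ so as to fix $(e,f)$. This gives the image. Next, $\varphi_\beta$ fixes $e$ and $f$ exactly when $\la\beta,M+N\ra\subset2\ZZ$, which gives \eqref{exact}. Lemma \ref{mod2} shows that $\overline M+\overline N$ has dimension $16-\rank(M\cap N)$, and the order of $K$ follows.
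\end{proof}

\section{$3A$-triples}

\begin{lem}\label{data3A}
The data of $3A$-triples are exactly the $(M,N,1)$ with $M+N=\dih{6}{14}$. If $M+N=\dih{6}{14}$ and $\vep\ne1$, then pairs with datum $(M,N,\vep)$ give $6A$-triples.
\end{lem}

\begin{proof}
If $xy\in3A$, then $\pi(xy)$ has order $3$, so $h$ has order $3$ by \eqref{notminus}. If $\tr h=0$, then $M\cap N=0$ by Lemma \ref{order3}, and Lemma \ref{inner} gives $2^{10}\la e,f\ra=4$, contrary to (M2). So $\tr h=6$ and $M+N=\dih{6}{14}$.

For any such $M,N$, Lemma \ref{inner} gives $2^{10}\la e,f\ra=7+\Sigma$. This is $13$ if $\vep=1$ and $5$ otherwise. Apply (M2).
\end{proof}

\subsection{$\dih{6}{14}$}

\begin{nota}\label{coords}
Number the coordinates so that $\Oc=\{1,\dots,8\}$ is an octad. By (L1) we may take $M$ to be the sublattice supported on $\Oc$. In the basis $v_1,\dots,v_8$, this is the usual coordinate model of $E_8$. Let $U$ be the subgroup of $O(\Lam)$ which fixes $M$ pointwise, and put
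\begin{gather*}
F_0:=\ZZ(v_1-v_2)+\ZZ(v_2-v_3),\qquad\alpha_0:=v_7+v_8,\\
\Gamma:=\{\gamma\in\Lam(4)\mid P_M\gamma=-\tfrac12\alpha_0\}.
\end{gather*}
For $F\cong AA_2$ in $M$, let $X_F$ be the set of $g\in O(\Lam)$ of order $3$ which are inverted by $t_M$ and satisfy $M\cap\Fix(g)=F$. By Lemma \ref{order3}, $N\mapsto t_Mt_N$ is a bijection from the set of $N$ with $M+N=\dih{6}{14}$ and $M\cap N=F$ onto $X_F$. Its inverse is $g\mapsto gM$.
\end{nota}

\begin{lem}\label{regular}
The group $U$ acts regularly on $\Gamma$. The group induced on $M$ by $C_{O(\Lam)}(t_M)$ is $O(M)^+$.
\end{lem}

\begin{proof}
Since $U$ fixes $2v_1$, it is monomial. By (L3) it is the group $2^5{:}2^4$ formed from the sign changes on Golay words disjoint from $\Oc$ and the pointwise stabilizer of $\Oc$ in $M_{24}$. Thus $|U|=2^9$. By (L1), $C_{O(\Lam)}(t_M)/U$ has index $2$ in $O(M)\cong\Weyl(E_8)$. The only such subgroup is $O(M)^+$, because the generating reflections are all conjugate.

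By (L2), a vector $\gamma\in\Gamma$ is supported on one of the $16$ octads $\Oc'$ with $\Oc\cap\Oc'=\{7,8\}$. Each $\Oc'$ allows $2^5$ choices of signs, so $|\Gamma|=2^9$. It remains to show that an element of $U$ which fixes $\gamma$ is trivial.

Its permutation part stabilizes $\Oc'$. If nontrivial, this permutation would act on $\Oc'$ as a product of three transpositions, whereas only even permutations of an octad are induced. So the element is the sign change on a Golay word $c$ disjoint from $\Oc\cup\Oc'$. If $c\ne\emptyset$, then $c$ is an octad, as only $10$ points are available. But then $c+\Oc+\Oc'$ has weight $20$, which is impossible.
\end{proof}

\begin{lem}[Rigidity]\label{rigid}
The map $g\mapsto g\alpha_0$ is an injection of $X_{F_0}$ into $\Gamma$.
\end{lem}

\begin{proof}
Since $\alpha_0\perp F_0$, \eqref{split} gives $g\alpha_0=-\frac12\alpha_0+\sigma\alpha_0\in\Gamma$. Suppose that $g_1,g_2\in X_{F_0}$ agree on $\alpha_0$. Let $\sigma_1,\sigma_2$ be the corresponding maps, and put $\eta:=\sigma_1\alpha_0=\sigma_2\alpha_0$.

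Let $\lambda\in M(4)$ be one of the vectors
\[
\pm v_i+v_j\quad(i\le3,\ j\in\{7,8\}),\qquad\tfrac12(\pm v_1\pm\dots\pm v_6+v_7+v_8),
\]
where in the second case the first three signs are not all equal. These vectors span $M$ rationally. Indeed, those of the first kind yield $v_1,v_2,v_3,v_7,v_8$, and those of the second kind show every sign pattern on $v_4,v_5,v_6$. Each of them has $\la\lambda,\alpha_0\ra=2$ and $|\lambda'|^2=\frac43$, hence $|\lambda''|^2=\frac83$. By \eqref{split},
\[
|\eta|^2=3,\qquad|\sigma_k\lambda|^2=2,\qquad\la\eta,\sigma_k\lambda\ra=\tfrac32\qquad(k=1,2).
\]
Now consider the following two vectors of $\Lam$:
\begin{align*}
\delta&:=g_1\lambda-g_2\lambda=\sigma_1\lambda-\sigma_2\lambda,\\
\rho&:=g_1\alpha_0-g_1\lambda+g_2^{-1}\lambda=-\tfrac12\alpha_0+\eta-(\sigma_1\lambda+\sigma_2\lambda).
\end{align*}
We have $|\rho|^2=1+3-6+|\sigma_1\lambda+\sigma_2\lambda|^2$, so the parallelogram law gives
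\[
|\rho|^2+|\delta|^2=-2+2(2+2)=6.
\]
Since $P_M\rho=-\frac12\alpha_0\ne0$, we have $|\rho|^2\ge4$. Hence $|\delta|^2\le2$, and so $\delta=0$. Thus $g_1$ and $g_2$ agree on $M$, and $t_Mg_1=t_{g_1M}=t_{g_2M}=t_Mg_2$.
\end{proof}

\begin{thm}\label{dih6}
The group $O(\Lam)$ is transitive on the ordered pairs $(M,N)$ with $M+N=\dih{6}{14}$. For such a pair, put $F:=M\cap N\cong AA_2$, $E:=\ann_M(F)\cong EE_6$ and $G:=C_{O(\Lam)}(t_M,t_N)$. Then restriction to $M$ is an isomorphism
\[
G\ \cong\ \la-1\ra\times(\Weyl(F)\times\Weyl(E))^+.
\]
\end{thm}

\begin{proof}
Fix $M$ as in Notation \ref{coords}. The stabilizer of an $AA_2$-sublattice in $O(M)$ contains a reflection. So by (W1) and Lemma \ref{regular}, $C_{O(\Lam)}(t_M)$ permutes the sets $X_F$ transitively. They are nonempty by Appendix \ref{app}.

The injection of Lemma \ref{rigid} is $U$-equivariant, where $U$ acts on $X_{F_0}$ by conjugation. As $U$ is regular on $\Gamma$, it is regular on $X_{F_0}$, hence on every $X_F$. This proves transitivity.

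The stabilizer of $F$ in $C_{O(\Lam)}(t_M)$ acts on $X_F$. It has the regular normal subgroup $U$, and $G$ is the stabilizer of the point $t_Mt_N$. So $G$ is a complement to $U$, and it restricts isomorphically onto the stabilizer of $F$ in $O(M)^+$. That group is given by (W1).
\end{proof}

\begin{thm}\label{thm3A}
Main Theorem 1 holds.
\end{thm}

\begin{proof}
By Lemma \ref{data3A}, Theorem \ref{dih6} and Proposition \ref{lift}, there is one orbit, it has the stated representative, and $\pi$ maps the centralizer onto
\[
G/\la\pm1\ra\cong(\Weyl(A_2)\times\Weyl(E_6))^+.
\]
This group contains $3\times PSU(4,2)$ with index $2$. It projects onto both $\Weyl(A_2)$ and $\Weyl(E_6)$, and neither of these has a nontrivial normal $2$-subgroup. Therefore $O_2(G)=\la\pm1\ra$.
\end{proof}

\section{$6A$-triples}

\begin{nota}\label{ug}
Let $(x,y,z)$ be a $6A$-triple with datum $(M,N,\vep)$. By (M2), $(x,yxy,z)$ is a $3A$-triple. Its lattices are $M$ and $t_NM$, and $t_Mt_{t_NM}=h^2$. So $(M,N)$ is admissible by Lemma \ref{data3A}. Write
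\[
h=ug,\qquad u:=h^3,\qquad g:=h^4.
\]
Then $g$ has order $3$ and trace $6$, $u^2=1$, and $u$ is central in $\la t_M,t_N\ra$. Let $F$, $E$ and $G=C_{O(\Lam)}(t_M,g)$ be as in Theorem \ref{dih6} for the pair $(M,gM)$. Note that $u\in G$. By \eqref{notminus}, $(xy)^3\in Q$ if and only if $u=1$.
\end{nota}

The condition $(xy)^3\in O_2(C_\MM(z))$ is invariant under conjugation of the triple. So Main Theorem 2 follows once we show that each of the two cases gives one orbit, with the stated representative.

\subsection{Case $6A.1$}

\begin{thm}\label{thm6A1}
The $6A$-triples with $(xy)^3\in O_2(C_\MM(z))$ form one orbit, represented as in Main Theorem 2. Main Theorem 3 holds.
\end{thm}

\begin{proof}
Here $u=1$. By Lemma \ref{data3A}, the data are exactly the $(M,N,\vep)$ with $M+N=\dih{6}{14}$ and $\vep\ne1$. The three nontrivial characters of $F=M\cap N$ are $\vep_\alpha:=(-1)^{\la\alpha/2,\cdot\ra}$, one for each pair $\pm\alpha$ in $F(4)$. The pair $(e_M,\varphi_{\alpha/2}(e_N))$ has datum $(M,N,\vep_\alpha)$. By Theorem \ref{dih6}, $G$ contains an element which rotates $F$ through $2\pi/3$, so it permutes the three characters transitively. Hence there is one orbit, by Theorem \ref{dih6} and Proposition \ref{lift}.

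The stabilizer of $\vep_\alpha$ in $G$ is the stabilizer $H$ of $\ZZ\alpha$. If $r_\alpha$ denotes the reflection of $M$ in $\alpha$, then
\[
H\cong\la-1\ra\times(\la r_\alpha\ra\times\Weyl(E))^+\cong\la-1\ra\times\Weyl(E_6).
\]
Thus $O_2(H)=\la\pm1\ra$. Proposition \ref{lift}, with $\rank(M\cap N)=2$, gives the image and the kernel.
\end{proof}

\subsection{Case $6A.2$}

\begin{lem}\label{central}
In Notation \ref{ug}, suppose that $u\ne1$. Then $M\cap N=0$, so that $M+N=\dih{12}{16}$. The restriction of $-u$ to $M$ is an involution of $\Weyl(E)$ with trace $-2$ on $E$.
\end{lem}

\begin{proof}
Let $a$ and $b$ be the traces of $u$ on $F$ and $E$. By \eqref{split}, $P_Mg$ acts as $1$ on $F$ and as $-\frac12$ on $E$. So $\tr(P_Mh)=a-\frac b2$, and (M2) and Lemma \ref{inner} give
\begin{equation}\label{ab}
\tfrac b2=3+a+\Sigma.
\end{equation}
Both $a$ and $\Sigma$ are even, so $b\equiv2\pmod4$. The negated space of $u$ on $E$ therefore has even dimension $\frac12(6-b)$. As $u$ has determinant $1$ on $M$, it has determinant $1$ on $F$, and so it is $\pm1$ on $F$. Note that $M\cap N=M\cap\Fix(h)=F\cap\Fix(u)$.

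If $u$ is $1$ on $F$, then $a=2$ and $\Sigma\ge-2$, so \eqref{ab} forces $b=6$. Then $u$ is trivial on $M$. Since $G$ is faithful on $M$, this gives $u=1$, a contradiction.

So $u$ is $-1$ on $F$. Then $M\cap N=0$, $a=-2$ and $\Sigma=0$, whence $b=2$. As $-u$ fixes $F$ pointwise, its restriction to $M$ lies in $\Weyl(E)$ by (W1).
\end{proof}

\begin{thm}\label{thm6A2}
The $6A$-triples with $(xy)^3\notin O_2(C_\MM(z))$ form one orbit, represented as in Main Theorem 2. Main Theorem 4 holds.
\end{thm}

\begin{proof}
Take any $M,N$ for which $h$ has order $6$; these exist by Appendix \ref{app}. By \eqref{notminus}, $\pi(\tau_{e_M}\tau_{e_N})$ has order $6$. So by (M2), $(\tau_{e_M},\tau_{e_N},z)$ is a triple of the required kind.

Conversely, for any such triple we have $M\cap N=0$ by Lemma \ref{central}. The datum is therefore determined by $t_M$, $g$ and $u$, since $t_N=t_Mug$. By Theorem \ref{dih6}, the pair $(t_M,g)$ is unique up to conjugacy. By Lemma \ref{central} and (W2), the possible restrictions $w:=-u|_M$ are conjugate in $\Weyl(E)$. A conjugating element can be given determinant $1$ by multiplying it by a reflection of $\Weyl(F)$, which commutes with $w$. So by Theorem \ref{dih6} the possible $u$ are conjugate in $G$. Thus the data form one $O(\Lam)$-orbit, and by Proposition \ref{lift} the triples form one orbit.

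Put $Y:=C_{\Weyl(E)}(w)\cong O^+(4,3)$. Since $\la t_M,t_N\ra=\la t_M,g,u\ra$, Theorem \ref{dih6} gives
\[
C_{O(\Lam)}(t_M,t_N)=C_G(u)\cong\la-1\ra\times(\Weyl(F)\times Y)^+.
\]
This has index $2$ in $2\times Dih_6\times O^+(4,3)$. By (W2), $Y^+$ has index $2$ in $Y$, so it contains the commutator subgroup and has shape $2.(\Alt_4\times\Alt_4).2$. Finally, $(\Weyl(F)\times Y)^+$ contains $3\times Y^+$ with index $2$, which is the stated shape. Proposition \ref{lift}, with $\rank(M\cap N)=0$, gives the image and the kernel.
\end{proof}

\appendix
\section{Existence of the two kinds of pairs}\label{app}

We need one pair for which $h$ has order $3$ and trace $6$, and one for which $h$ has order $6$. Both can be found in $M_{24}<O(\Lam)$.

Arrange the $24$ coordinates in the standard $4\times6$ array. The subgroup of the sextet group which preserves the top row is $3.\Sym_6$, and it induces $\Sym_6$ on the columns \cite[Chapter 11]{CS}. Its normal subgroup $\la g\ra$ of order $3$ fixes the top row and cycles the other three points of each column. Thus $\tr g=6$. The elements which induce odd permutations of the columns invert $g$.

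An involution lying over a transposition fixes four columns. In each of them it fixes the top point and inverts a $3$-cycle, so it fixes exactly two points. It therefore has trace $8$, and by (L1) it is the involution of an $EE_8$-sublattice.

A Sylow $2$-subgroup of the preimage of $\la(12),(34)\ra$ provides commuting involutions $t,t'$ over $(12)$ and $(34)$. Then $t$, $tg$ and $t'g$ are all involutions over transpositions. The product $t\cdot tg=g$ has order $3$ and trace $6$. The product $t\cdot t'g$ has order $6$, since $tt'$ is an involution commuting with $g$.

\end{document}
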